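# The Hohenberg–Kohn Functional of a Dilute Bose–Einstein Condensate to Lee–Huang–Yang Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density functional theory of condensates formulated by Argaman and Band uses the density $n$ and the condensate amplitude $\Phi$ as independent variables. To go beyond first order in the coupling, it needs the free energy of an interacting gas in which both are prescribed. That free energy is determined here, with matching upper and lower bounds, through relative order $\sqrt{na^3}$. The result holds for slowly varying profiles, uniformly in the volume, at temperatures from zero to any fixed multiple of the mean-field energy, and for repulsive potentials including hard spheres. Apart from the kinetic energy of the condensate, the functional is local, and it depends on the potential only through the scattering length. It reduces to the Lee–Huang–Yang expression when the depletion $n-|\Phi|^2$ is at least Bogoliubov's value, and rises in a universal way when the depletion is smaller. The local density approximation is thus both specified and justified at this order.

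## I. Introduction

A dilute Bose gas with scattering length $a$ has a mean-field energy proportional to $an^2$. The first correction, of relative size $\sqrt{na^3}$, was found by Lee, Huang and Yang (LHY) [1]. At low temperatures the fraction of atoms outside the condensate is of the same order. A theory which treats the condensate and the remaining atoms separately must therefore be accurate to this order.

Griffin [2] proposed a density functional theory (DFT) with the two variables $n$ and $\Phi$. Argaman and Band [3] derived such a theory, called $\Phi$-DFT, from thermodynamics, and also a version which includes the anomalous density. For $\Phi$-DFT they used the first-order interaction energy

$$f_{\rm int}^{(1)}=\tfrac g2\left(2n^2-|\Phi|^4\right),\tag{1}$$

and found one singular second-order term in a limiting case. To go further they proposed a local density approximation (LDA), based on uniform gases held away from equilibrium by fictitious fields. They left the properties of those gases to future computation.

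Formal results in this direction are available. The one-loop effective potential is well known [4], and Okopińska [5] developed a loop expansion of the functional of $n$ and $\Phi$. The decreasing branch of the function obtained below is the renormalized, uniform form of her one-loop term. These expansions give no control of the error, and they cannot be applied directly to a hard core.

The rigorous work concerns gases in which $\Phi$ is not prescribed. The LHY energy is established by the lower bounds of Ref. [6] and the upper bounds of Refs. [7,8], the latter including hard spheres. The low-temperature free energy is treated in Refs. [9,10]. A recent preprint [11] obtains Bogoliubov's depletion for the hard-sphere ground state. The LDA has been justified for quantum ground-state functionals of the density alone [12] and for classical fluids [13]. To my knowledge, neither the dependence of the free energy on $\Phi$ at LHY order nor the corresponding LDA has been established. Both are proved here.

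Section II defines the functional and states the result. Sections III and IV give the upper and lower bounds. Section V extracts the interaction functional and compares it with Ref. [3], and Sec. VI concludes. Two technical calculations are placed in the appendices.

## II. The Free-Energy Functional

### A. The constrained free energy

Set $\hbar^2/2M_{\rm atom}=k_B=1$, so that $g=8\pi a$. For an operator $O$, write $|O|^2=O^\dagger O$, $\operatorname{Re}O=(O+O^\dagger)/2$ and $\|O\|^2=\langle O^\dagger O\rangle$. On the Fock space of a three-dimensional torus of side $L$, let

$$H_V=\int|\nabla\psi_x|^2+\tfrac12\iint V(x-y)\,|\psi_x\psi_y|^2 .$$

Here $V(x)=a^{-2}V_1(x/a)$. The fixed potential $V_1\ge0$ is radial, has compact support and unit scattering length, and is bounded apart from a possible hard core.

The Hohenberg–Kohn free energy is

$$F_{\rm HK}[n,\Phi]=\inf\left\{\langle H_V\rangle_\Gamma-TS(\Gamma):\ \langle\psi_x^\dagger\psi_x\rangle_\Gamma=n(x),\ \langle\psi_x\rangle_\Gamma=\Phi(x)\right\},$$

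where $\Gamma$ runs over density matrices and $S$ is the entropy. This is the constrained-search form of the functional of Ref. [3]: adding $\int[(v-\mu)n-2\operatorname{Re}\eta^*\Phi]$ and minimizing gives the grand potential. Setting $V=0$ defines the Kohn–Sham functional $F_{\rm ni}$.

The local mean-field energy and the depletion will be denoted by

$$m=g|\Phi|^2,\qquad d=n-|\Phi|^2 .$$

### B. A Legendre transform of the Bogoliubov free energy

For a gap parameter $\delta\ge0$, define

$$A_p=p^2+\delta+m,\qquad E_p=\sqrt{A_p^2-m^2},\qquad \nu_p=(e^{E_p/T}-1)^{-1},$$

$$v_p=-\frac{m}{\sqrt{2E_p(E_p+A_p)}},\qquad u_p=\sqrt{1+v_p^2},$$

$$\gamma_p=v_p^2+(u_p^2+v_p^2)\nu_p,\qquad \alpha_p=u_pv_p(1+2\nu_p).$$

With $\int_p=\int d^3p/(2\pi)^3$ and $\sigma(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu$, put

$$
\begin{aligned}
B(m,\delta,T)&=\int_p\left[\frac{E_p-A_p}{2}+\frac{m^2}{4p^2}+T\ln(1-e^{-E_p/T})\right]\\
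&=\int_p\left[A_p\gamma_p+m\alpha_p+\frac{m^2}{4p^2}-T\sigma(\nu_p)\right].
\end{aligned}\tag{2}
$$

Its derivative $D=\partial_\delta B=\int_p\gamma_p$ is continuous for $\delta\ge0$. It decreases strictly to zero as $\delta$ grows, except that it vanishes identically when $m=T=0$. The function which enters the result is

$$\mathcal F(m,d,T)=\max_{\delta\ge0}\,\{B(m,\delta,T)-\delta d\}.\tag{3}$$

The maximizer $\delta_*$ is zero if $d\ge D(m,0,T)$, and otherwise solves $D(m,\delta_*,T)=d$. It is continuous for $d>0$.

### C. The main result

Lengths will be measured in units of a typical healing length, so that $m$ is of order one. Then $n\sim a^{-1}$ and $\sqrt{na^3}\sim a$. The mean-field energy density is of order $a^{-1}$, while the LHY term and the physical depletion are of order one.

**Theorem.** *Fix $V_1$ and $0<c_0<1$. Suppose that $a\le\zeta$, $L\ge1/\zeta$, $0\le T\le1/c_0$, and that $n$ and $\Phi$ are $C^1$ functions with*

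$$c_0\le m(x),\,d(x)\le1/c_0,\qquad \sqrt g\,|\nabla\Phi|\le\zeta,\qquad|\nabla d|\le\zeta .$$

*Then, as $\zeta\to0$,*

$$F_{\rm HK}[n,\Phi]=\int\left[|\nabla\Phi|^2+\frac g2n^2+\mathcal F(m,d,T)\right]+o(1)L^3,\tag{4}$$

$$F_{\rm ni}[n,\Phi]=\int\left[|\nabla\Phi|^2+\mathcal F(0,d,T)\right]+o(1)L^3,\tag{5}$$

*uniformly over all such $a,L,T,n,\Phi$.*

No relation between the gas parameter and the size of the gradients is required. In particular, the gradient term in Eq. (4) may be much larger than the LHY term.

Both bounds use a strictly positive gap. For $\varepsilon>0$, fix a smooth function of $(m,d,T)$ lying between $\delta_*+\varepsilon$ and $\delta_*+2\varepsilon$, and let $\delta(x)$ be its value on the given profile. By compactness, $d-D(m,\delta,T)$ is bounded below by a positive constant. Since $\delta_*(D-d)=0$ at $\delta=\delta_*$,

$$B-\delta d\to\mathcal F,\qquad B-\delta D\to\mathcal F\qquad\text{uniformly as }\varepsilon\to0.\tag{6}$$

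Below, $o(1)$ refers to $\zeta\to0$ with all auxiliary parameters fixed, and is uniform in position.

## III. The Upper Bound

Gaussian states nearly attain the LHY energy when the potential is soft [14], and a short-range Jastrow factor can accommodate a hard core [8]. Here the Jastrow factor is replaced by a random removal of close pairs, a quantum analogue of Matérn's thinning of point processes [15]. This operation preserves the norm exactly.

It suffices to treat $\Phi>0$. A trial state for $(n,|\Phi|)$ may be averaged with its complex conjugate, so that it carries no current. Multiplying each particle's wave function by the phase $e^{i\varphi}=\Phi/|\Phi|$ then costs $\int n|\nabla\varphi|^2=\int|\Phi|^2|\nabla\varphi|^2+o(1)L^3$.

### A. Removal of close pairs

Let $R$ be a fixed multiple of $a$, larger than twice the range $R_0$ of $V$. Constants in this section may depend on $R/a$ and $\varepsilon$. Define

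$$w(x)=\begin{cases}a(3R^2-x^2)/2R^3,&|x|<R,\\ a/|x|,&|x|\ge R,\end{cases}\qquad U=-2\nabla^2w,\qquad W=\frac U{1-w}.$$

Then $U\ge0$ and $\int U=g$. The function $f_W=1-w$ solves the scattering equation $\nabla^2f_W=\frac12Wf_W$. Let $f_V$ be the corresponding solution for $V$, and put $f=f_V/f_W$.

For $r=|x|\le R_0$ one has $f_V\le1-a/R_0<f_W$. For $R_0\le r\le R$,

$$f_W-f_V=\frac{a(R-r)^2(2R+r)}{2R^3r}.$$

Thus $0\le f\le1$, $f=1$ for $r\ge R$, and $|\nabla f|+|\nabla\sqrt{1-f^2}|\le C/a$.

Regard a Fock vector as a function $\Psi(Z)$ of a finite configuration, so that $(\psi_x\Psi)(Z)=\Psi(Z\cup\{x\})$. Mark each pair $\{x,y\}\subset Z$ independently, with probability $1-f(x-y)^2$. Let $\mathsf P_Y(Z)$ be the probability that $Y$ is the set of particles belonging to marked pairs. Since $\sum_Y\mathsf P_Y=1$, the map

$$(\mathcal U\Psi)(X,Y)=\Psi(X\cup Y)\sqrt{\mathsf P_Y(X\cup Y)}$$

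is an isometry into the product of two Fock spaces.

Put $F_x(Z)=\prod_{y\in Z}f(x-y)$. For $Y\subset Z$, independence gives $\mathsf P_Y(Z\cup\{x\})=F_x(Z)^2\,\mathsf P_Y(Z)$. Hence

$$(\psi_x\otimes1)\,\mathcal U=\mathcal U\,F_x\psi_x .\tag{7}$$

Given a state $\Gamma$, let $\Gamma'$ be obtained from $\mathcal U\Gamma\mathcal U^\dagger$ by tracing out $Y$. By Eq. (7), its densities are

$$n'(x)=\|F_x\psi_x\|^2,\qquad\Phi'(x)=\langle F_x\psi_x\rangle,\tag{8}$$

and its energy is at most

$$\int\|\nabla(F_x\psi_x)\|^2+\tfrac12\iint Vf^2\|\psi_y\psi_x\|^2 .$$

These expectations are taken in $\Gamma$.

Let $k_x$ count the particles within distance $R$ of $x$, and write $\Theta=\Psi(Z\cup\{x\})$. When $k_x(Z)\le1$,

$$|\nabla_x(F_x\Theta)|^2=|\nabla_x\Theta|^2+\sum_{y\in Z}\left(|\nabla_x[f(x-y)\Theta]|^2-|\nabla_x\Theta|^2\right).$$

In general the two sides differ by at most $Ck_x(k_x-1)(|\nabla_x\Theta|^2+a^{-2}|\Theta|^2)$. For each pair term, integration by parts over $|x-y|<R$ gives

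$$\int\left[|\nabla(f\Theta)|^2+\tfrac12Vf^2|\Theta|^2-|\nabla\Theta|^2-\tfrac12W|\Theta|^2\right]=\int(f_V^2-f_W^2)\left|\nabla\frac\Theta{f_W}\right|^2\le0 .$$

The boundary terms cancel because $f_V$ and $f_W$ agree to first order at $R$. It follows that

$$\langle H_V\rangle_{\Gamma'}\le\langle H_W\rangle_\Gamma+C\int\mathcal R(x),\tag{9}$$

$$\mathcal R(x)=\langle\nabla\psi_x^\dagger\,k_x(k_x-1)\nabla\psi_x\rangle+a^{-2}\langle\psi_x^\dagger k_x(k_x-1)\psi_x\rangle .$$

### B. The Gaussian reference state

Fix a smooth radial cutoff $0\le\vartheta\le1$, equal to one near the origin and supported in $|x|<1/4$. A check denotes the inverse Fourier transform, and a superscript $z$ means that the parameters $m(z),\delta(z)$ are used. Define

$$r^z(x)=\check v^z(x)+\frac{m(z)\vartheta(x)}{8\pi|x|},$$

and two real symmetric kernels

$$s(x,y)=-\Phi_x\Phi_y\,(w\vartheta)(x-y)+\tfrac12(r^x+r^y)(x-y)\,\vartheta(\zeta(x-y)),\tag{10}$$

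$$\nu(x,y)=\int dz\,j(x-z)\,\check\nu^z(x-y)\,j(y-z).$$

Here $j(x)\propto\vartheta(\sqrt\zeta\,x)$ and $\int j^2=1$. With $c=(1+s^2)^{1/2}$ in the operator sense, let $\Gamma$ be the Gaussian state represented by

$$\psi=\Phi+c\,\psi_0+s\,\psi_0^\dagger+iq(x)\,\Xi .$$

The field $\psi_0$ is in the gauge-invariant Gaussian state with one-body matrix $\nu$, and $\Xi$ is a single independent real standard normal variable. The normal and anomalous covariances are

$$\gamma=\gamma^0+q\otimes q,\qquad\gamma^0=s(1+\nu)s+c\nu c,\qquad\alpha=cs+c\nu s+s\nu c-q\otimes q .$$

Appendix A shows that $\gamma^0(x,x)=D+o(1)$, with gradient $o(1)$. We may therefore choose $q^2=d-\gamma^0(x,x)>0$, and then $\nabla q=o(1)$. With this choice $\Gamma$ has exactly the densities $(n,\Phi)$.

The same appendix gives, for $|x-y|\le R$,

$$\gamma(x,y)=d+o(1),\qquad \alpha(x,y)+\Phi_x\Phi_yw(x-y)=\int_p\Big(\alpha_p+\frac m{2p^2}\Big)-q^2+o(1),\tag{11}$$

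and

$$\operatorname{Tr}(-\nabla^2\gamma)=\tfrac12\iint Uw\,\Phi_x^2\Phi_y^2+\int dx\int_p\Big(p^2\gamma_p-\frac{m^2}{4p^2}\Big)+o(1)L^3.\tag{12}$$

With $\partial=\nabla_x+\nabla_y$, it also gives the pointwise bounds

$$|\gamma|+a^{1/2}|\nabla\gamma|+a|\nabla_x\nabla_y\gamma|+a|\alpha|+a|\partial\alpha|+a^2|\nabla\alpha|\le C.\tag{13}$$

By Wick's theorem, for $|x-y|\le R$,

$$\|\psi_x\psi_y\|^2=(f_W\Phi_x\Phi_y+\alpha')^2+4\Phi^2d+o(a^{-1}),$$

where $\alpha'=\alpha+\Phi_x\Phi_yw$ is bounded. Also $\int W=g(1+O(a/R))$. The interaction energy is therefore

$$\tfrac12\iint U(1-w)\Phi_x^2\Phi_y^2+\int(m\alpha'+2md)+[O(a/R)+o(1)]L^3,$$

where the constant in $O(a/R)$ depends only on $c_0$.

The terms containing $Uw$ cancel against Eq. (12), and $\frac12\iint U\Phi_x^2\Phi_y^2\le\frac g2\int\Phi^4$. The Berezin–Lieb inequality [16], which is Jensen's inequality for the coherent states $j(x-z)e^{ipx}$, gives

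$$S(\Gamma)\ge\operatorname{Tr}\sigma(\nu)\ge\int dz\int_p\sigma(\nu_p^z).$$

Now use $q^2=d-D+o(1)$, the second line of Eq. (2), and $\frac g2\Phi^4+md=\frac g2n^2+O(a)$. The result is

$$\langle H_W\rangle_\Gamma-TS(\Gamma)\le\int\left[|\nabla\Phi|^2+\frac g2n^2+B-\delta D\right]+[O(a/R)+o(1)]L^3.\tag{14}$$

### C. Restoring the densities

By Eq. (13), each $\psi$ in a normally ordered moment contributes at most $Ca^{-1/2}$, and each $\nabla\psi$ at most $Ca^{-3/2}$. The factor $k_x(k_x-1)$ involves two integrations over a volume $O(a^3)$. Thus

$$\langle k_x(k_x-1)\rangle\le Ca^4,\qquad\mathcal R\le Ca,$$

and the last term of Eq. (9) is negligible.

To estimate the losses $n_-=n-n'$ and $\Phi_-=\Phi-\Phi'$, write, for $i=1,2$,

$$1-F_x^i=\sum_y\big(1-f(x-y)^i\big)+\mathcal E_x,\qquad|\mathcal E_x|+a|\nabla\mathcal E_x|\le Ck_x(k_x-1).$$

In Eq. (8) the sum contributes $O(a)$ to $n_-$ and $O(a^{3/2})$ to $\Phi_-$. The same orders hold for the gradients, because at fixed $x-y$ only the derivative $\partial$ acts on the covariances. By the Cauchy–Schwarz inequality, $\mathcal E_x$ contributes at most $Ca\mathcal R$ and $Ca^2\mathcal R^{1/2}$ respectively, gradients included. Hence

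$$|n_-|+|\nabla n_-|\le Ca,\qquad|\Phi_-|+|\nabla\Phi_-|\le Ca^{3/2}.\tag{15}$$

The removed particles have density $n_-$. By convexity of $|\nabla\sqrt{\mathsf P}|^2$ and independence of the marks, their kinetic energy is at most

$$\int\|\nabla\psi\|^2+\iint\left(|\nabla f|^2+|\nabla\sqrt{1-f^2}|^2\right)\|\psi_x\psi_y\|^2\le CL^3/a .$$

Apply the Gibbs inequality $S\le\langle O\rangle+\ln\operatorname{Tr}e^{-O}$, with $O$ the second quantization of $a^2p^2+4|\ln a|$. It bounds their entropy by $Ca|\ln a|L^3$. Subadditivity then gives $S(\Gamma')\ge S(\Gamma)-o(1)L^3$. Consequently $\Gamma'$ obeys Eq. (14) with $H_V$ in place of $H_W$.

It remains to meet the constraints exactly. Let $t=a^{7/4}$, and construct $\Gamma'$ from the profile $(n,\Phi/(1-t))$. This changes $d$ by $O(a^{3/4})$ and the right side of Eq. (14) by $o(1)L^3$. The mixture $(1-t)\Gamma'+t\Gamma''$ has densities $(n,\Phi)$ if $\Gamma''$ has densities

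$$n''=n+\frac{1-t}t\,n_-,\qquad\Phi''=\frac{1-t}t\,\Phi_- .$$

By Eq. (15), $n''\sim a^{-1}$, $|\nabla n''|\le C/a$, and $|\Phi''|+|\nabla\Phi''|\le Ca^{-1/4}$.

To construct $\Gamma''$, tile the torus by cells with centers $x_i$ and side $l$, a small multiple of $a^{1/3}$. Put $\vartheta_i=\vartheta((x-x_i)/l)/\|\vartheta\|_{L^2}$ and $\bar\vartheta=\|\vartheta\|_{L^1}/\|\vartheta\|_{L^2}$, and define the orbitals

$$\xi_i=\vartheta_i\Phi''/\bar\vartheta,\qquad\xi_i'=\vartheta_i\left(n''-2|\Phi''|^2/\bar\vartheta^2\right)^{1/2}.$$

In cell $i$ take the following state, which has at most one particle:

$$\tfrac12\big(|0\rangle+2|\xi_i\rangle\big)\big(\langle0|+2\langle\xi_i|\big)+|\xi_i'\rangle\langle\xi_i'|+\Big(\tfrac12-\int\vartheta_i^2n''\Big)|0\rangle\langle0| .$$

The product over cells, averaged over translations of the tiling, has densities $(n'',\Phi'')$. It has no interaction energy, and its kinetic energy is $O(a^{-5/3})L^3$. Its contribution to the mixture is thus $O(a^{1/12})L^3$.

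The free energy is convex in the state. Taking $\zeta\to0$, then $R/a\to\infty$ and $\varepsilon\to0$, proves the upper bound in Eq. (4).

## IV. The Lower Bound

The argument uses sliding localization [17], a decomposition according to the number of excitations [18], and the completion of the square in the potential due to Fournais and Solovej [6]. The constraint simplifies matters, because it fixes the mean number of excitations in every region.

Let $\Gamma$ have densities $(n,\Phi)$, and put $\phi=\psi-\Phi$. Then $\langle\phi\rangle=0$ and $\|\phi_x\|^2=d(x)$. We may assume

$$\langle H_V\rangle-TS\le\int\left(|\nabla\Phi|^2+\tfrac g2n^2\right)+CL^3,\tag{16}$$

since otherwise there is nothing to prove. The Gibbs inequality gives $TS\le\frac12\int\|\nabla\phi\|^2+CL^3$, so $\langle H_V\rangle\le CL^3/a$.

If $V$ has a hard core, replace the core by its outermost shell of thickness $a^{5/2}$, with height $a^{-5}$. Call the resulting potential $V'$; if there is no core, let $V'=V$. Then $V'\le V$ and $\int V'\le Ca^{-1/2}$. At the core radius, the ratio of the radial solution $rf_{V'}$ to its derivative is $O(a^{5/2})$ instead of zero. The scattering length therefore changes by $O(a^{5/2})$. With $\omega=1-f_{V'}$ and $G=V'f_{V'}$,

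$$\hat\omega_p=\frac{\hat G_p}{2p^2},\qquad\int G=g+O(a^{5/2}).$$

### A. The local Hamiltonian

Let $Q$ be a cube with center $z$ and side $\ell\ge1$, adjusted by $o(1)$ so that $L/\ell$ is an integer. Let $0\le\chi\le1$ be a smooth function of fixed shape, scaled to $Q$ and supported in its interior, with

$$\iota=\ell^{-3}\int\chi^2\ge\tfrac12 .$$

A subscript $0$ denotes a value at $z$. The overall phase is chosen so that $\Phi_0>0$. Put $\tilde\phi=\chi\phi$ and $N_+=\int_Q|\phi|^2$, and define

$$h=\int|\nabla\tilde\phi|^2+I-\int\chi^2\Big(m|\psi|^2-\frac{m^2}{2g}\Big)+\delta_0\int|\tilde\phi|^2,$$

$$I=\tfrac12\iint\chi_x\chi_yV'(x-y)|\psi_x\psi_y|^2 .$$

Integrate over $z$, using $\int dz\,\chi_x\chi_y\le\iota\ell^3$ and $mn-m^2/2g=\frac g2(n^2-d^2)$. This gives

$$\langle H_V\rangle-\int\left(|\nabla\Phi|^2+\tfrac g2n^2-\delta d\right)\ge\frac1{\iota\ell^3}\int dz\,\langle h\rangle-[C_\chi\ell^{-2}+o(1)]L^3.\tag{17}$$

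The auxiliary parameters will be chosen in the following order: a large momentum $\kappa$, the shape of $\chi$, the length $\ell$, and three small numbers $\lambda,\theta,t$. Constants $C$ are independent of all of them. Constants $C'$ may depend on $\kappa,\chi,\ell$.

Let $M=\theta/a$. Let the angle $\tau(N_+)$ vanish for $N_+\le M$, rise linearly, and equal $\pi/2$ for $N_+\ge2M$. Define

$$\Gamma_1=\cos\tau\,\Gamma\cos\tau,\qquad\Gamma_2=\sin\tau\,\Gamma\sin\tau .$$

Subscripts $1,2$ will denote expectations in these unnormalized states. Since $\langle N_+\rangle\le C\ell^3$, the probability that $N_+\ge M-4$ is $O(a)$. In particular $\operatorname{Tr}\Gamma_2=O(a)$.

The operator $h$ changes $N_+$ by at most two. The decomposition multiplies its matrix elements between sectors $k$ and $k'$ by $\cos(\tau(k)-\tau(k'))$. This factor is $1+O(M^{-2})$, and equals one unless $M-2\le k,k'\le2M+2$. Write

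$$\psi_x\psi_y=P_{xy}+\phi_x\phi_y,\qquad P_{xy}=\Phi_x\Phi_y+\Phi_x\phi_y+\Phi_y\phi_x .$$

Estimate the off-diagonal terms in that range by the Cauchy–Schwarz inequality, substituting $\phi\phi=\psi\psi-P$ in the quartic factor. They are bounded by a constant times $\langle I\rangle+(a^{-2}\int V'+a^{-1})\operatorname{Prob}(N_+\ge M-4)$. Therefore

$$\langle h\rangle=\langle h\rangle_1+\langle h\rangle_2+O(a^2\langle I\rangle+a^{1/2}).\tag{18}$$

### B. The sector with many excitations

Here the leading-order energy is sufficient. We use the following theorem of Lieb and Yngvason [19]. For $N$ bosons in a Neumann cube of side $l$, put $Y=4\pi Na^3/3l^3$. If $Y$ is small and $l/a>CY^{-6/17}$, the energy is at least

$$4\pi aN^2l^{-3}(1-CY^{1/17}).$$

Their proof involves the potential only through its range and scattering length, so it applies uniformly to $V'$. For fixed $l$ it implies

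$$H_{\rm cube}-m_0N+\frac{m_0^2l^3}{2g}\ge-o(a^{-1})\qquad\text{for all }N.\tag{19}$$

Indeed, for $N\le m_0l^3/2g$ this follows from $H_{\rm cube}\ge0$. Between that value and $N_*=\lceil5m_0l^3/g\rceil$ it follows from the theorem. For larger $N$, superadditivity bounds the energy below by $N/2N_*$ times its value at $N_*$, and this exceeds $m_0N$.

To apply Eq. (19), note that

$$\int|\nabla\tilde\phi|^2\ge\int\chi^2|\nabla\phi|^2-C_\chi\ell^{-2}N_+,\qquad|\nabla\phi|^2\ge(1-t)|\nabla\psi|^2-|\nabla\Phi|^2/t,$$

where $|\nabla\Phi|^2=o(a^{-1})$. Set aside a fraction $t$ of the kinetic term in $h$. Divide $Q$ into cubes of fixed size on which $\chi^2$ varies by at most $t$, and drop the interactions between them.

In each small cube, replace the weights $\chi^2$ and $\chi_x\chi_y$ by $(1-t)^2\min\chi^2$, and replace $m$ by $m_0$. This lowers the kinetic and interaction terms. Since $|\psi|^2\le2|\Phi|^2+2|\phi|^2$, it changes the third term of $h$ by at most $(C't+o(1))(a^{-1}+N_+)$. On $\Gamma_2$ we have $a^{-1}\le N_+/\theta$. Hence

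$$\langle h\rangle_2\ge t\int\|\nabla\tilde\phi\|_2^2-\left[C_\chi\ell^{-2}+C't/\theta+o(1)\right]\langle N_+\rangle_2 .\tag{20}$$

### C. The sector with few excitations

Fourier components now refer to the normalized plane waves of $Q$, with $p\in2\pi\mathbb Z^3/\ell$. Put

$$\mathcal K=N_++\sum_p|p|^{1/2}|\tilde\phi_p|^2,$$

and call a term *negligible* if it is bounded by $o(1)(1+\mathcal K)$.

Introduce $X_{xy}=\Phi_y^2+\Phi_0(\phi_x+\phi_y)$. Expanding $V'|\psi_x\psi_y-f_{V'}X|^2\ge0$ gives

$$V'|\psi_x\psi_y|^2\ge2G\operatorname{Re}X^\dagger\phi_x\phi_y+G|P|^2-G|P-X|^2+G\omega|X|^2.\tag{21}$$

Integrate this against $\frac12\chi_x\chi_y$. The term with $P-X$ is negligible, by the gradient bound on $\Phi$.

In the terms with $|P|^2$ and $|X|^2$ one may set $y=x$ in everything but the kernel, at negligible cost. To see this, note that the kernels $G$ and $G\omega$ are radial, with mass and range $O(a)$.

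- In the constant terms, the first-order displacement cancels by symmetry. The error is $O(a\cdot a^{-2}\cdot a^2)$.
- In the terms linear in $\phi$, the error in the coefficient is $O(a\cdot a^{-3/2}\cdot a)$.
- In the quadratic terms, first replace $\Phi$ by $\Phi_0$. The Fourier transform of either kernel differs from its value at zero by at most $Ca(a|p|)^{1/2}$, so the remaining error is $O(a^{1/2})\mathcal K$.

Replacing $\int G$ by $g$ is also negligible. The $|P|^2$ term thus becomes $\frac g2\int\chi^2|\Phi^2+2\Phi\phi|^2$. Added to the third term of $h$, it leaves $\int m|\tilde\phi|^2$.

Define

$$J_x=\chi_x\phi_x^\dagger X_{xx}=J'_x+J''_x,\qquad J'=\Phi^2\tilde\phi^\dagger,\qquad J''=2\Phi_0\chi|\phi|^2 .$$

Up to negligible terms, we have obtained

$$h\ge\sum_p\left[A_p|\tilde\phi_p|^2+\hat G_p\operatorname{Re}J_p^\dagger\tilde\phi_p\right]+\Big(\tfrac12\int G\omega\Big)\int\chi^2|X_{xx}|^2,\tag{22}$$

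where $A_p$ is evaluated at $m_0,\delta_0$. The rest of this subsection concerns states with $N_+\le2M$.

**High momenta.** For $|p|>\kappa$, put $b_p=\tilde\phi_p+\hat\omega_pJ_p'$ and $\hat K_p=\hat G_p^2/4p^2$. Set $\hat K_p=0$ for $|p|\le\kappa$. For $\lambda\le\frac12$,

$$
\begin{aligned}
p^2|\tilde\phi_p|^2+\hat G_p\operatorname{Re}J_p^\dagger\tilde\phi_p&=p^2|b_p+\hat\omega_pJ_p''|^2-\hat K_p|J_p|^2\\
&\ge\lambda p^2|b_p|^2-\hat K_p\left(|J_p|^2+2\lambda|J_p''|^2\right).
\end{aligned}\tag{23}
$$

Write $\mathcal T=\sum_{|p|>\kappa}p^2|b_p|^2$. Since $|\hat\omega_p|\le Ca/p^2$, the relation $\tilde\phi_p=b_p-\hat\omega_pJ_p'$ implies

$$\mathcal K\le C'(\mathcal T+N_++1).\tag{24}$$

By Appendix B, the kernel $K(x)=\ell^{-3}\sum_p\hat K_pe^{ipx}$ satisfies

$$|K(x)|\le\frac{C'a^2}{|x|},\qquad\tfrac12\int G\omega-K(0)=g^2\left[\int_{|p|\le\kappa}\frac1{4p^2}+o_\ell(1)+o(1)\right].\tag{25}$$

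Here $|x|$ is the periodic distance in $Q$, the momentum integral includes $(2\pi)^{-3}$, and $o_\ell(1)$ vanishes as $\ell\to\infty$ at fixed $\kappa$.

Normal ordering gives

$$\sum_p\hat K_p|J_p|^2=K(0)\int\chi^2|X_{xx}|^2+\iint K(x-y)\chi_x\chi_yX_{xx}^\dagger\phi_y^\dagger\phi_xX_{yy}.\tag{26}$$

The first term nearly cancels the last term of Eq. (22). Their difference is, up to negligible terms, $\iota\ell^3m_0^2$ times the bracket in Eq. (25).

The second term of Eq. (26) has quadratic, cubic and quartic parts. The quadratic part is at most $C\kappa^{-2}N_+$, because $\hat K_p\le Ca^2/\kappa^2$. By the Cauchy–Schwarz inequality, the cubic part is at most

$$Ca^{-3/2}\|K\|_{L^2}\sqrt M\,N_+\le C'\sqrt\theta\,N_+ .$$

For the quartic part use $\chi_x\chi_y\le\frac12(\chi_x^2+\chi_y^2)$ and $|x|^{-1}\le C'(1+|p|)$, which is the operator square root of Hardy's inequality. Its expectation is at most

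$$C'a\sum_p(1+|p|)\,\|N_+^{1/2}\tilde\phi_p\|^2 .$$

For $|p|>\kappa$ substitute $\tilde\phi_p=b_p-\hat\omega_pJ'_p$, and normally order $|J_p'|^2$. The commutator produces the sum

$$a^{-2}\sum_{|p|>\kappa}|p|\,\hat\omega_p^2\le C'|\ln a| .$$

The momenta $|p|>1/a$ in this sum are controlled by $K(0)\le C'a$. Since $N_+\le2M+1$ on all vectors which occur, the quartic part is at most

$$C'\theta(\mathcal T+N_+)+C'a|\ln a|\,(N_++1).$$

Finally, the term $2\lambda\sum_p\hat K_p|J_p''|^2$ in Eq. (23) consists of a quartic part of the same form and a contraction. The contraction is at most $8\lambda\Phi_0^2K(0)N_+\le C\lambda N_+$, because $K(0)\le g$ for small $a$.

**Low momenta.** The number of modes with $|p|\le\kappa$ is bounded. For these, the $J''$ terms of Eq. (22) are at most $C'\sqrt{aM}\,N_+=C'\sqrt\theta\,N_+$. The $J'$ terms equal $m_0\operatorname{Re}\tilde\phi_{-p}\tilde\phi_p$ up to negligible errors. Put $\tilde\beta_p=u_p\tilde\phi_p-v_p\tilde\phi_{-p}^\dagger$. Since $[\tilde\phi_p,\tilde\phi_p^\dagger]=\iota$,

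$$\sum_{|p|\le\kappa}\left[A_p|\tilde\phi_p|^2+m_0\operatorname{Re}\tilde\phi_{-p}\tilde\phi_p\right]=\sum_{|p|\le\kappa}\left[E_p|\tilde\beta_p|^2+\frac\iota2(E_p-A_p)\right].$$

The constant here and the one from Eq. (25), divided by $\iota\ell^3$, together approach $B(m_0,\delta_0,0)$ as $\ell\to\infty$ and then $\kappa\to\infty$.

**Combination of the sectors.** Take $C'\theta<\lambda/2$, so that a positive multiple of $\mathcal T$ remains. The coefficients of $N_+$ lost in the two sectors are bounded by

$$C\kappa^{-2}+C_\chi\ell^{-2}+C\lambda+C'\sqrt\theta+C't/\theta+o(1).$$

This can be made arbitrarily small by choosing the parameters in the stated order. Recall also that $\langle N_+\rangle\le C\ell^3$, and that $\mathcal K$ commutes with $N_+$.

Equations (18), (20) and (24) now give the following statement. For every $\varepsilon'>0$, every sufficiently large $\kappa$, every shape $\chi$, and every sufficiently large $\ell$, there are $\theta,c'>0$ such that

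$$\langle h\rangle\ge\iota\ell^3B(m_0,\delta_0,0)+\sum_{|p|\le\kappa}E_p\|\tilde\beta_p\|_1^2+c'\langle\mathcal K\rangle-\varepsilon'\ell^3-o(1)(1+a\langle I\rangle).\tag{27}$$

The last term integrates over $z$ to $o(1)L^3$. At $T=0$, Eqs. (6), (17) and (27) already prove the lower bound.

### D. The entropy

First we bound the occupation of high momenta. Let $n_k$ be the occupations of $\phi$ on the large torus. Then

$$\int dz\,\|\tilde\phi_p\|^2=\ell^{-3}\sum_k|\hat\chi(p-k)|^2n_k .\tag{28}$$

For fixed $k$, the numbers $|\hat\chi(p-k)|^2/\iota\ell^6$ form a probability distribution in $p$. Under it the mean of $|p-k|^{1/2}$ is $O(\ell^{-1/2})$. This remains true when $\chi$ is the indicator function of $Q$, since $|\hat\chi|^2$ then decays as an inverse square in each coordinate.

Apply Eqs. (17) and (27) with one fixed choice of parameters. With $\mathcal P=\sum_k(1+|k|^{1/2})n_k$, they give, for some $c''>0$,

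$$\langle H_V\rangle-\int\left(|\nabla\Phi|^2+\tfrac g2n^2\right)\ge c''\mathcal P-CL^3 .$$

The Gibbs inequality gives $TS\le\frac12c''\mathcal P+CL^3$, so Eq. (16) implies $\mathcal P\le CL^3$. Let $\phi_p$ be the Fourier components of $\phi$ on $Q$, without the factor $\chi$. Equation (28) for the indicator function yields

$$\ell^{-3}\int dz\sum_p(1+|p|^{1/2})\|\phi_p\|^2\le CL^3,\tag{29}$$

with $C$ independent of $\ell\ge1$. The parameters may now be chosen afresh.

Subadditivity, averaged over tilings, gives $S(\Gamma)\le\ell^{-3}\int dz\,S(\Gamma_Q)$, where $\Gamma_Q$ is the reduced state in $Q$. The map $\Gamma_Q\mapsto(\Gamma_1)_Q\oplus(\Gamma_2)_Q$ is an isometry followed by the removal of off-diagonal blocks. It therefore does not decrease the entropy.

The mixing entropy of the two blocks is $o(1)$. To bound the entropies of the normalized blocks, apply the Gibbs inequality at temperature $T$ with the respective Hamiltonians

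$$\sum_{|p|\le\kappa}E_p|\beta_p|^2+\sum_{|p|>\kappa}|p|^{1/4}|\phi_p|^2,\qquad\kappa^{-1/4}\sum_p(1+|p|^{1/2})|\phi_p|^2 .$$

Here the $\beta_p=u_p\phi_p-v_p\phi_{-p}^\dagger$ are canonical Bose operators. The logarithm of the second partition function is bounded by $C'$, and it is multiplied by $\operatorname{Tr}\Gamma_2=o(1)$. Using Eq. (29),

$$TS(\Gamma)\le\ell^{-3}\int dz\sum_{|p|\le\kappa}\left[E_p\|\beta_p\|_1^2-T\ln(1-e^{-E_p/T})\right]+[C\kappa^{-1/4}+o(1)]L^3.\tag{30}$$

The operator $\int_Q(1-\chi)^2|\phi|^2$ commutes with $N_+$, so its expectation in $\Gamma_1$ is at most $\int_Q(1-\chi)^2d$. Consequently

$$\sum_{|p|\le\kappa}\|\beta_p-\tilde\beta_p\|_1^2\le C_\kappa(1-\iota)\ell^3,\qquad\sum_{|p|\le\kappa}\|\beta_p\|_1^2\le C_\kappa\ell^3 .$$

Replacing $\beta_p$ by $\tilde\beta_p$ in Eq. (30) therefore costs at most $C_\kappa\sqrt{1-\iota}\,L^3$. This is small for a suitable shape of $\chi$.

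Subtract Eq. (30) from the energy bound given by Eqs. (17) and (27). The terms with $\tilde\beta_p$ leave a nonnegative remainder, because $\iota\le1$. The logarithms form a Riemann sum which converts $B(m,\delta,0)$ into $B(m,\delta,T)$. Thus, with an arbitrarily small error per unit volume,

$$\langle H_V\rangle-TS\ge\int\left[|\nabla\Phi|^2+\tfrac g2n^2+B(m,\delta,T)-\delta d\right].$$

Equation (6) completes the proof of Eq. (4).

Equation (5) follows from a subset of these steps, with $m=0$ in the definitions of Sec. II B and in the choice of $\delta(x)$. For the upper bound, use the Gaussian state with $s=0$; it has the exact densities, and no pairs need be removed. For the lower bound, take $h=\sum_p(p^2+\delta_0)|\tilde\phi_p|^2$ and $\Gamma_1=\Gamma$. Then Eq. (27) is immediate, and the entropy argument is unchanged. ∎

## V. The Interaction Functional and Its Limits

Subtracting Eq. (5) from Eq. (4) shows that $F_{\rm HK}-F_{\rm ni}=\int f_{\rm int}+o(1)L^3$, with

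$$f_{\rm int}(n,\Phi,T)=\frac g2n^2+\mathcal F(gn,\,n-|\Phi|^2,\,T)-\mathcal F(0,\,n-|\Phi|^2,\,T).\tag{31}$$

We have used $gn=m+O(a)$. Equation (31) replaces Eq. (1). The scaling law $\mathcal F(m,d,T)=m^{5/2}\mathcal F(1,d/m^{3/2},T/m)$ reduces its interacting part to one function of two variables.

Let $\delta_*$ and $\delta_{\rm ni}$ be the maximizers in the two terms $\mathcal F$ of Eq. (31). The Kohn–Sham potentials of this LDA are

$$v_{\rm int}=gn+g\,\partial_mB+\delta_{\rm ni}-\delta_*,\qquad\eta_{\rm int}=(\delta_{\rm ni}-\delta_*)\Phi .$$

### A. Zero temperature

At $T=0$ the integrals with $\delta=0$ are elementary, and

$$\mathcal F=\frac{2\sqrt2}{15\pi^2}m^{5/2}\qquad\text{for}\qquad d\ge\frac{m^{3/2}}{6\sqrt2\,\pi^2}.$$

These are the LHY energy and Bogoliubov's depletion. Section III explains why the function is flat: excess depletion can be supplied by the phase fluctuation $iq\Xi$, at no cost to this order.

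Smaller depletion requires $\delta_*>0$, and $\mathcal F$ is then strictly larger. For $\delta\gg m$ one has $B\sim m^2\sqrt\delta/16\pi$, so that

$$\mathcal F(m,d,0)\sim\frac{m^4}{1024\pi^2d}\qquad\text{as }d/m^{3/2}\to0 .$$

By comparison, Eq. (1) equals $\frac g2n^2+md+O(a)$. Its correction $md$ increases with $d$, whereas the true correction never increases. At Bogoliubov's depletion it gives $5/8$ of the LHY term.

### B. Comparison with the finite-temperature expansion

For $m,\delta\ll T$, the expansion of the thermal integral given in Ref. [3] reads

$$B\simeq B(0,0,T)+n_c(\delta+m)-\frac T{12\pi}\left[\delta^{3/2}+(\delta+2m)^{3/2}\right],$$

where $n_c$ is the critical density of the ideal gas. Put $y=4\pi(n_c-d)/T$. For $y\ge\sqrt{m/2}$ the maximum in Eq. (3) lies at $\sqrt\delta=y-m/2y$, and

$$\mathcal F\simeq B(0,0,T)+md+\frac T{4\pi}\left(\frac{y^3}3-\frac{m^2}{4y}\right).$$

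The last term is the singular second-order correction of Ref. [3], Sec. V C. In the normalization used there its coefficient is $-2\pi$. This value, rather than the printed $16\pi$, is also the one required by the stationarity condition given there.

The divergence at $y=0$ is never reached. At $y=\sqrt{m/2}$, which is the equilibrium point found in Ref. [3], the maximizer reaches $\delta=0$. For smaller $y$ the function $\mathcal F$ is constant.

## VI. Summary and Outlook

The exact functional of $\Phi$-DFT has been determined through LHY order for slowly varying dilute gases at low temperature. Equation (31) supplies the uniform-gas data called for in Ref. [3], and the theorem shows that using these data locally is correct to the same order.

No anomalous density is needed as a variable. For hard spheres $\langle\psi_x\psi_x\rangle$ vanishes in every state of finite energy, so it could serve as a variable only after regularization. Its effects are already contained in $\mathcal F$.

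The theorem gives no rate for the error, and it concerns values of the functional rather than its derivatives. It does not cover the edge of a trapped cloud, variations on the scale of the healing length, or temperatures comparable to the transition temperature. At such temperatures the depletion is no longer a small fraction of the density, and the estimates of Sec. IV would have to be replaced.

## Appendix A: Kernels of the Gaussian State

For $\delta\ge\varepsilon$, the function $v_p$ is smooth and has an expansion in powers of $p^{-2}$, beginning with $-m/2p^2$. Hence $\hat r$ is a multiple of $(1+p^2)^{-2}$ plus a smooth function which, with its derivatives, is $O(p^{-6})$. Thus $r$ is Lipschitz, and $r$, $\nabla r$ and the parameter derivatives of $r$ decay rapidly.

With $\varrho=|x-y|$, it follows that

$$\varrho|s|+\varrho^2|\nabla s|+\zeta^{-1}\varrho|\partial s|\le C(1+\varrho)^{-6}.\tag{A1}$$

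The smoothing of $w$ also gives $|s|+|\partial s|\le C/a$, $|\nabla s|\le C/a^2$ and $\|\nabla s_x\|_{L^2}^2\le C/a$, where $s_x=s(x,\cdot)$. The kernel $\nu$ and its derivatives are uniformly bounded and decay rapidly, including at $T=0$.

To prove uniform convergence, take any sequence with $\zeta\to0$ and any sequence of base points. Translate the base points to the origin, and pass to a subsequence along which $m(0),\delta(0),T$ converge. The kernels then converge, off the diagonal, to $\check v(x-y)$ and $\check\nu(x-y)$, as do their derivatives.

By Eq. (A1), Schur's test and dominated convergence, the operators $s$, $s\nabla$, $\nu$, $\nu\nabla$ and $\nabla\nu\nabla$ are uniformly bounded. They converge strongly to the corresponding Fourier multipliers, and so do continuous functions of $s$. For $x=O(a)$, the row $s_x$ converges in $L^2$ to $\check v$.

The identities

$$(c-1)_x=(1+c)^{-1}s\,s_x,\qquad\nabla_xs_x=-\nabla_ys_x+(\partial s)_x$$

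show that $(c-1)_x$ and its $x$ derivative also converge in $L^2$. Therefore every contribution to $\gamma^0$, to $\alpha-s+q\otimes q$, and to the thermal kinetic energy converges to its uniform value. The same holds for the gradient of the thermal part of $\gamma^0(x,x)$, whose uniform value is zero. The remaining gradient is $2(s_x,(\partial s)_x)=O(\zeta)$.

Since $r(0)=\int_p(v_p+m/2p^2)$, this proves Eq. (11) and the assertions about $\gamma^0(x,x)$. Equation (13) follows from the bounds on $s$ and the Cauchy–Schwarz inequality for the rows.

It remains to evaluate $\iint|\nabla_xs|^2$. For the first term of Eq. (10), integration by parts gives

$$\iint\Phi_y^2\left[\Phi_x^2\,(w\vartheta)(-\nabla^2)(w\vartheta)+|\nabla\Phi_x|^2(w\vartheta)^2\right].$$

The second term in the bracket contributes $O(\zeta^2)L^3$. In the first, $-\nabla^2(w\vartheta)$ is $U/2$ plus a smooth $O(a)$ function supported away from the origin. The part $U/2$ gives the first term of Eq. (12).

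The smooth part, and all terms containing $r$, converge by dominated convergence. Let $\mathsf h_p$ be the Fourier transform of $m\vartheta/8\pi|x|$. The sum of their limits, per unit volume, is

$$\int_p\left[\mathsf h_p\Big(p^2\mathsf h_p-\frac m2\Big)-2p^2\mathsf h_p\hat r_p+p^2\hat r_p^2\right]=\int_p\Big(p^2v_p^2-\frac{m^2}{4p^2}\Big).$$

Here we used $v=\hat r-\mathsf h$ and $\int_p(\mathsf h_p-m/2p^2)=0$; the latter holds because $\vartheta=1$ near the origin. This proves Eq. (12).

## Appendix B: The High-Momentum Kernel

Write

$$\frac{1_{|p|>\kappa}}{p^2}=\frac1{p^2+1}+\mathsf q(p),\qquad|\mathsf q(p)|\le\frac{C_\kappa}{(1+p^2)^2}.$$

By Poisson summation, the first term contributes to $K$ the periodization of

$$\tfrac14\,G*G*\frac{e^{-|x|}}{4\pi|x|}.$$

Since $G$ is radial and nonnegative, Newton's theorem bounds the nearest image by $Ca^2/|x|$. The other images sum to $O(a^2e^{-\ell/4})$. The contribution of $\mathsf q$ is bounded by $C'a^2$. This proves the first part of Eq. (25).

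For the second part, note that $\frac12\int G\omega=\int_p\hat G_p^2/4p^2$. At $x=0$, the image estimate allows the sum containing $1/(p^2+1)$ to be replaced by its integral. In the remaining terms $\hat G_p/g\to1$, and dominated convergence applies. The Riemann sum of $\mathsf q$ tends to its integral as $\ell\to\infty$. What is left of the difference is $g^2\int_{|p|\le\kappa}1/4p^2$, as claimed.
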